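\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tp}{T^{\perp}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{Objective Bayesian meta-analysis with guaranteed frequentist coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noninformative priors are found under which the usual credible intervals for the overall mean of the normal random effects model are confidence intervals in finite samples. For any compact range of levels, one power of the between-study variance, used as the prior density, gives at least the nominal coverage for all within-study variances and all values of the heterogeneity. The bound has no remainder term, and the exponent is bounded in the number of studies. The intervals are asymptotically as short as those based on known heterogeneity whenever the effective number of studies diverges. In contrast, the worst-case coverage under the Berger and Bernardo reference prior and under the Jeffreys prior is zero. In the multivariate model with comparable within-study covariance matrices, the constant prior is shown to guarantee coverage for every linear combination of the mean vector and every between-study covariance matrix, once the number of studies exceeds a threshold. The exponent and the threshold are proved to exist but are not evaluated numerically.
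\end{abstract}

\section{Introduction}

The main output of a meta-analysis or an interlaboratory comparison is an interval for the overall mean. Under the random effects model, both the weights of the studies and the standard error depend on the unknown between-study variance. The interval of DerSimonian and Laird (1986) ignores the uncertainty about this variance. The correction of Hartung and Knapp (2001) can still undercover when the studies differ in precision (see R\"over et al., 2015).

A Bayesian analysis integrates the between-study variance out. Bodnar et al. (2017) used the reference prior for this purpose. Bodnar and Bodnar (2021) derived the reference prior and the Jeffreys prior for the multivariate model, proved propriety of the posteriors, and observed coverage above the nominal level in almost all of their simulations (see also Mathur, 2025). This raises the question of whether some noninformative prior \emph{guarantees} the nominal coverage.

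The available theory does not settle it. Probability matching (Welch and Peers, 1963; Datta and Mukerjee, 2004) and related expansions (Sen et al., 2025; Michael, 2026) are asymptotic. M\"uller and Norets (2016) and Duanmu et al. (2020) obtained priors with guaranteed coverage on finite or compact parameter spaces by fixed point arguments. Such priors have no closed form and depend on the model, and hence on the within-study variances. Taraldsen (2026) recently proved that the Behrens--Fisher interval is conservative, as Robinson (1976) had found numerically. In that problem the weights of the point estimator are fixed, whereas in meta-analysis they are estimated. Exact frequentist intervals can be obtained by inverting tests (Follmann and Proschan, 1999; Michael et al., 2019; Noma et al., 2020), but they are not posterior statements.

We answer the question in three steps. First, we show that the reference prior and the Jeffreys prior give no guarantee at all. Second, and this is the main result, we prove that a fixed power prior guarantees the nominal coverage without any condition on the within-study variances, and that it loses no asymptotic efficiency. Powers of the variance have been used before to keep estimates away from zero (Li and Lahiri, 2010; Morris and Tang, 2011; Chung et al., 2013), but we know of no such finite-sample result for them. The theorem cannot be read off from an Edgeworth expansion. It includes configurations in which the posterior of the heterogeneity spreads over arbitrarily many orders of magnitude while the excess coverage is arbitrarily small. Third, we obtain a guarantee for the joint multivariate analysis when the studies have comparable precision.

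Section 2 introduces the model and treats the two standard priors. The main theorem is stated and proved in Section 3, and the multivariate result is given in Section 4. Section 5 summarizes the findings and their limitations. Technical proofs are collected in the appendix (Section 6).

\section{Model and noninformative priors}

We observe independent vectors
\begin{equation}\label{model}
x_i\sim\mathcal N_p(\mu,\Psi+U_i),\qquad i=1,\dots,n.
\end{equation}
The positive definite matrices $U_i$ are known and are called the \emph{design}. The vector $\mu$ and the positive semidefinite matrix $\Psi$ are unknown. All priors considered are constant in $\mu$.

For a vector $l\neq0$, let $H$ be the posterior distribution function of $l^\top\mu$ evaluated at the true value, and put
\[
\Err(\alpha)=\PP_{\mu,\Psi}(H\le\alpha),\qquad 0<\alpha<1/2 .
\]
This is the probability that the posterior $\alpha$-quantile is not below the true value. Reflecting the data in $\mu$ turns $H$ into $1-H$. Therefore $\Err(\alpha)\le\alpha$ implies that both one-sided credible limits are confidence limits, and that the equal-tailed $(1-2\alpha)$ credible interval has coverage at least $1-2\alpha$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $z=\Phi^{-1}(1-\alpha)$.

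For $p=1$ we take $l=1$, denote the true between-study variance by $\psi$ and the argument of the prior by $s$, and set $w_i=1/(s+U_i)$ and $W=\sum_i w_i$. The reference prior is $\pi_R(s)=(\sum_i w_i^2)^{1/2}$ and the Jeffreys prior is $\pi_J(s)=\pi_R(s)W^{1/2}$ (Bodnar and Bodnar, 2021, Corollary 1). One very precise study is enough to make both fail.

\begin{theorem}\label{th1}
Let $p=1$, $n\ge2$, $\psi>0$ and $U_2=\dots=U_n=1$. Under $\pi_R$ and under $\pi_J$, the coverage of the equal-tailed credible interval of any fixed level tends to zero as $U_1\to0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th1}:]
Write $x_i=\mu+(\psi+U_i)^{1/2}\zeta_i$ and fix $\zeta$ with $\zeta_1\ne0$. The marginal likelihood of $s$ is proportional to $(w_1/W)^{1/2}(1+s)^{-(n-1)/2}e^{-Q/2}$. Here $1/n\le w_1/W\le1$ for $U_1\le 1$, and
\[
0\le Q=\min_m\sum_i w_i(x_i-m)^2\le\sum_i(x_i-x_1)^2 .
\]
Both priors are at least $1/(2s+2U_1)$ on $[0,1]$ and at most $C_r/s$ on $[r,\infty)$, for every $r>0$. The unnormalized posterior mass of $[r,\infty)$ thus stays bounded while the total mass diverges, so the posterior of $s$ concentrates at zero. Given $s$, the posterior of the overall mean is normal, with variance at most $s+U_1$ and mean within $(s+U_1)\sum_i|x_i-x_1|$ of $x_1$. Hence the interval shrinks to $\mu+\sqrt\psi\,\zeta_1\neq\mu$, and dominated convergence applies.
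\end{proof}

\section{Coverage under an arbitrary design}

In this section $p=1$ and the prior is
\[
\pi_\gamma(s)=s^{\gamma},\qquad s>0 .
\]
The posterior is proper for $-1<\gamma<(n-3)/2$.

\begin{theorem}\label{th2}
For every $\delta\in(0,1/4)$ there are constants $\gamma_0$ and $C$, depending only on $\delta$, with the following property. Let $\gamma\ge\gamma_0$ and $n\ge3\gamma$. Then, for all $U_1,\dots,U_n>0$, all $\psi\ge0$ and all $\alpha\in[\delta,1/2-\delta]$,
\[
\Err(\alpha)\le\alpha .
\]
If $\psi>0$, then also $\Err(\alpha)\ge\alpha-C\gamma/N_\psi$, where $N_\psi=\sum_i\psi/(\psi+U_i)$.
\end{theorem}

For bounded $U_i$ and fixed $\psi>0$, the excess coverage is therefore $O(1/n)$. The restriction on $n$ can be removed by changing the exponent for finitely many $n$.

\begin{corollary}\label{cor1}
For every $\delta\in(0,1/4)$ there is an eventually constant sequence $(\gamma_n)_{n\ge2}$ such that, with $n$ studies, $\pi_{\gamma_n}$ gives a proper posterior and $\Err(\alpha)\le\alpha$ for every design, every $\psi\ge0$ and every $\alpha\in[\delta,1/2-\delta]$.
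\end{corollary}

The corollary is proved in the appendix. Below, $A\lesssim B$ and $A=O(B)$ refer to constants that depend only on $\delta$ and, where relevant, on the order of a moment. They never depend on $\gamma$, $n$, $\psi$ or the design. We assume that $\gamma$ exceeds a sufficiently large constant of this kind.

\subsection{Posterior}

We use the variable $t=\log s$ and denote $d/dt$ by a dot. Put
\[
a_i=sw_i,\qquad \theta=1-\psi/s,\qquad c_i=(\psi+U_i)w_i=1-\theta a_i,\qquad \lambda=1\Big/\sum_i a_i .
\]
Then $\dot a_i=a_i(1-a_i)$, $\dot c_i=-a_ic_i$, $0\le-\dot\lambda\le\lambda$ and $0<c_i\le\max(1,\psi/s)$. Let $\zeta_i=(x_i-\mu)/\sqrt{\psi+U_i}$, so that $\zeta$ is a standard normal vector, and let
\[
X=\sum_iw_i(x_i-\mu),\qquad T=X/\sqrt W=\sqrt\lambda\sum_i\sqrt{a_ic_i}\,\zeta_i .
\]
Let $q\propto e^{\ell}$ be the posterior density of $t$. The symbols $\av{\cdot}$, $\var$ and $\cov$ refer to the posterior, while $\E$ and $\Var$ refer to the sampling distribution. Given $s$, the posterior of the overall mean is $\mathcal N(\mu+X/W,1/W)$. Hence
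\[
H=\av{\Phi(-T)} .
\]

Let $\tilde U_1,\dots,\tilde U_{n-1}$ be the eigenvalues of the compression of $\mathrm{diag}(U_i)$ to the orthogonal complement of $(1,\dots,1)^\top$. They interlace the $U_i$. Define $\tilde a_j,\tilde c_j$ from $\tilde U_j$ as above. The canonical form of the restricted likelihood (see Rukhin, 2014) gives
\begin{equation}\label{ell}
\ell=(\gamma+1)t+\frac12\sum_j(\log\tilde c_j-\tilde c_j\xi_j^2),\qquad
\sum_j\tilde c_j\xi_j^2=\sum_ic_i\zeta_i^2-T^2 .
\end{equation}
Here the $\xi_j$ are the standardized contrasts along the eigenvectors. They are orthonormal linear functions of $\zeta$ and do not depend on $t$. Set
\[
G=\frac\theta2\sum_j\tilde a_j^2,\qquad J=\sum_j\tilde a_j^2\tilde c_j,\qquad S=\frac12\sum_j\tilde a_j\tilde c_j(\xi_j^2-1),
\]
and let $\bar G,\bar J$ be the same sums as $G,J$, formed from $a_i,c_i$. Then
\begin{equation}\label{key}
\dot\ell=\gamma+1-G+S,\qquad \Var T=1-2\lambda\bar G .
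\end{equation}
These identities explain the theorem. The posterior lives where $G\approx\gamma$, and there the variance of $T$ falls short of one by about $2\gamma\lambda$. We shall show that all effects of estimating the weights are smaller than this gain, on the same scale $\lambda$.

Since $\dot G=\frac12\sum_j\tilde a_j^2\{\tilde c_j+\theta(1-\tilde a_j)\}$, we have
\begin{equation}\label{der}
|\dot J|\le2J,\qquad|\dot G|\le J\max(1,\psi/s),\qquad J/4\le\dot G\le J\quad\text{if }\theta\ge-1/2,
\end{equation}
and likewise for $\bar G,\bar J$. Interlacing gives $\sum\tilde a_j^2\le\sum a_i^2\le\sum\tilde a_j^2+1$, so $|\bar G-G|\le|\theta|/2$. For $s\ge\psi$ it also gives $\max(2G,J)\le1/\lambda$ and $|\bar J-J|\le3$. The last bound holds because $a^2c$ is then a product of two monotone functions of $U$ with values in $[0,1]$.

On $s>\psi$ the function $G$ increases from $0$ to $(n-1)/2$. Put $K=200$ and define $t_1<t_*$ by
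\[
G(t_1)=\gamma+1-5K,\qquad G(t_*)=\gamma+1+K .
\]
A star marks a value at $t_*$. Write $h=t-t_*$ and $\cI=[t_1,t_*]$. We define a weight $\rho(t)\ge1$ and a number $\lambda_0$ in two cases.

\begin{itemize}
\item \emph{Sharp case:} $J_*>48K$. Put $\rho=(1+\sqrt{J_*}|h|)e^{|h|}$ and $\lambda_0=\lambda_*$.
\item \emph{Flat case:} $J_*\le48K$. Put $\rho=e^{\mathrm{dist}(t,\cI)}$ and $\lambda_0=\int_\cI\lambda A\,dt$, where $A\propto e^{\E\ell}$ is normalized to be a probability density on $\cI$.
\end{itemize}

In the flat case $\cI$ can be arbitrarily long. As $G$ increases by $6K$ on $\cI$, the bounds \eqref{der} give, in this order,
\begin{equation}\label{flat}
|\cI|\gtrsim1,\qquad\int_\cI(J+\bar J)\,dt\lesssim1,\qquad\sup_\cI(J+\bar J)\lesssim1,\qquad\inf_\cI\theta\ge1/2 .
\end{equation}
The last inequality uses $2G(1-\theta)\le J$, which follows from $\tilde c_j\ge1-\theta$. In both cases $\rho$ is monotone on each side of $t_*$, and
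\begin{equation}\label{rho}
\max\Big(\frac\psi s,\frac s{s_*},\frac{\lambda_*}\lambda,\gamma\lambda\Big)\le\rho,\qquad
\lambda(1+J_*)\lesssim\rho,\qquad
\Big|1-\frac s{s_*}\Big|\sqrt{1+J_*}\lesssim\rho^2 .
\end{equation}

Let $Z=T_*/\sqrt{\Var T_*}=\sum_ie_i\zeta_i$, where $\sum e_i^2=1$. Decompose
\[
T=\beta Z+\Tp,\qquad\beta=\E(TZ)\ge0 .
\]
Let $\partial$ be the derivative with respect to $\zeta$ in the direction $(e_i)$, so that $\partial Z=1$ and $\partial\Tp=0$. Let $\E_z$ be the expectation given $Z=z$. By \eqref{ell}, $\partial\ell$ differs from
\begin{equation}\label{R}
R=-\sum_i(c_i-c_{i*})e_i\zeta_i-(1-\beta^2)Z+\beta\Tp
\end{equation}
by a term free of $t$. Consequently,
\begin{equation}\label{diff}
\partial\av f=\av{\partial f}+\cov(f,R).
\end{equation}

\subsection{Coverage}

The proof of Theorem \ref{th2} rests on three lemmas, which are proved in the appendix. Put $F=\sqrt{\gamma\lambda}\,\rho^6$.

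\begin{lemma}\label{lem1}
There is a convex function $\Xi\ge1+|Z|$ of $\zeta$, with $\E\Xi^k\lesssim1$ for every $k$, such that for all $t$
\[
\lambda|\bar G-\gamma|\lesssim\gamma^{-1/2}F,\qquad|\Tp|\lesssim\gamma^{-1/2}F\Xi,\qquad
|1-\beta^2|+|\partial R|\lesssim F,\qquad|R|\lesssim F\Xi .
\]
\end{lemma}

\begin{lemma}\label{lem2}
We have $\E\av{\rho^{78}}\lesssim1$ and
\[
\text{\rm(i)}\ \ \E\big(\Xi^6\av{\lambda\rho^{38}}\big)\lesssim\lambda_0,\qquad
\text{\rm(ii)}\ \ \E_z\av\lambda\gtrsim\lambda_0,\qquad
\text{\rm(iii)}\ \ |\E\av{\lambda(\bar G-\gamma)}|\lesssim\lambda_0 .
\]
\end{lemma}

\begin{lemma}\label{lem3}
For every integrable, twice continuously differentiable function $D$ of $\zeta$,
\begin{align}
|\E_zD-\E D|&\lesssim\E|\partial D|,\label{transfer}\\
|\PP\{\Phi(-Z)+D\le\alpha\}-\alpha+\E_zD|&\lesssim\E\{D^2+(\partial D)^2+(\partial^2D)^2\}.\label{perturb}
\end{align}
\end{lemma}

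\begin{proof}[Proof of Theorem \ref{th2}:]
Since $\gamma\lambda\le\rho$, Lemma \ref{lem2}(i) gives
\begin{equation}\label{Fmom}
\E\av{(F\Xi)^k}\lesssim\gamma\lambda_0,\qquad2\le k\le6 .
\end{equation}
The map $\zeta\mapsto-\zeta$ preserves $q$ and changes the sign of $\Tp$, so $\E\av\Tp=0$. By \eqref{diff} and Lemma \ref{lem1}, both $\partial\av\Tp$ and $\partial\av{\lambda(\bar G-\gamma)}$ are $O(\gamma^{-1/2}\av{(F\Xi)^2})$. Hence \eqref{transfer} and Lemma \ref{lem2}(iii) yield
\begin{equation}\label{odd}
|\E_z\av\Tp|+|\E_z\av{\lambda(\bar G-\gamma)}|\lesssim\sqrt\gamma\,\lambda_0 .
\end{equation}

Let $g$ be a nonrandom function of $t$ with $|g|\lesssim\epsilon F$, where $\gamma^{-1/2}\le\epsilon\le1$. Put $T_g=(1-g)Z+\Tp$ and $H_g=\av{\Phi(-T_g)}$. We claim that
\begin{equation}\label{expansion}
\PP(H_g\le\alpha)=\alpha-z\phi(z)\,\E_z\av g+O\big((\epsilon^2\gamma+\sqrt\gamma)\lambda_0\big).
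\end{equation}
Let $\Delta=T_g-Z$ and $f=\Phi(-T_g)-\Phi(-Z)$. The derivatives of $\Phi$ are bounded, so
\[
|\Delta|+|f|+|\partial f|\lesssim\epsilon F\Xi,\qquad|\partial^2f|\lesssim\epsilon(F\Xi+F^2).
\]
For $D=\av f$, two applications of \eqref{diff} give
\[
\partial^2D=\av{\partial^2f}+2\cov(\partial f,R)+\cov(f,\partial R)+\av{(f-\av f)(R-\av R)^2}.
\]
By H\"older's inequality, $|D|+|\partial D|+|\partial^2D|\lesssim\epsilon\av{F\Xi+(F\Xi)^3}$. Thus \eqref{perturb} and \eqref{Fmom} show that
\[
\PP(H_g\le\alpha)=\alpha-\E_zD+O(\epsilon^2\gamma\lambda_0).
\]
Taylor's formula gives
\[
\E_zD=z\phi(z)\E_z\av g-\phi(z)\E_z\av\Tp+O(\E_z\av{\Delta^2}).
\]
By \eqref{transfer} and \eqref{diff}, $\E_z\av{\Delta^2}\lesssim\epsilon^2\E\av{(F\Xi)^2+(F\Xi)^3}\lesssim\epsilon^2\gamma\lambda_0$. Together with \eqref{odd}, this proves \eqref{expansion}.

For $T$ itself the remainder in \eqref{expansion} is as large as the gain. We therefore use only a part of the gain and choose
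\[
g=\gamma^{3/4}\lambda+\lambda(\bar G-\gamma),\qquad\epsilon=\gamma^{-1/4}.
\]
This is allowed because $\gamma\lambda\le F$. By \eqref{key},
\[
\beta\le(1-2\lambda\bar G)^{1/2}\le1-\lambda\bar G\le1-g .
\]
If $Z\ge0$, then $T\le T_g$ for all $t$, and so $H\ge H_g$. If $Z<0$, then $T\le\Tp$, and so $H\ge1/2-\av{|\Tp|}$. Therefore $\PP(H\le\alpha,Z<0)\le\delta^{-2}\E\av{(\Tp)^2}\lesssim\lambda_0$. Now \eqref{odd}, \eqref{expansion} and Lemma \ref{lem2}(ii) give
\[
\Err(\alpha)\le\alpha-\big(C_1\gamma^{3/4}-C_2\gamma^{1/2}\big)\lambda_0 ,
\]
where $C_1,C_2>0$ depend only on $\delta$. The first assertion follows on taking $\gamma_0\ge(C_2/C_1)^4$.

For the second assertion take $g=1-\beta$ and $\epsilon=1$, so that $H_g=H$ and $|g|\le|1-\beta^2|\lesssim F$. Then
\[
g=\tfrac12(1-\beta^2)+\tfrac12g^2=\lambda\bar G+\tfrac12\Var\Tp+\tfrac12g^2=\lambda(\bar G-\gamma)+O(F^2).
\]
By \eqref{transfer} and \eqref{Fmom}, $\E_z\av{F^2}\lesssim\gamma\lambda_0$. Hence \eqref{odd} and \eqref{expansion} give $\Err(\alpha)=\alpha+O(\gamma\lambda_0)$. Finally, $\lambda_0\le\lambda(t_1)\le1/N_\psi$.
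\end{proof}

\subsection{Efficiency}

If $\psi$ were known, inference would be based on the weighted mean $\hat\mu_\psi$, whose variance is $1/W_\psi$ with $W_\psi=\sum_i(\psi+U_i)^{-1}$. Define the effective number of studies by
\[
n_{\rm eff}=W_\psi^2\Big/\sum_i(\psi+U_i)^{-2}.
\]

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th2}, the posterior distribution function $\Pi$ of the overall mean satisfies
\[
\E\sup_y\big|\Pi\big(\hat\mu_\psi+yW_\psi^{-1/2}\big)-\Phi(y)\big|\lesssim(\gamma/n_{\rm eff})^{1/4}.
\]
\end{theorem}

For fixed $\gamma$, the credible limits are thus $\hat\mu_\psi\pm(z+o_P(1))W_\psi^{-1/2}$ along every sequence of designs and parameters with $n_{\rm eff}\to\infty$. The proof is in the appendix.

\section{Multivariate random effects model}

For any $p$, the scalars $l^\top x_i$ follow the univariate model with $\psi=l^\top\Psi l$. Section 3 therefore gives a credible interval for $l^\top\mu$ with guaranteed coverage for every design and every $\Psi$. That analysis does not borrow strength across outcomes. The next theorem concerns the joint analysis of model \eqref{model}. It shows that the exponent zero suffices when the studies are comparable.

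\begin{theorem}\label{th4}
For $p\ge1$, $\kappa\ge1$ and $\delta\in(0,1/4)$ there are $n_0$ and $c>0$ with the following property. Let $n\ge n_0$, let $U_i\le\kappa U_j$ for all $i,j$, and let the prior be constant in $(\mu,\Psi)$. Then
\[
\Err(\alpha)\le\alpha-c/n
\]
for all $l\ne0$, all positive semidefinite $\Psi$ and all $\alpha\in[\delta,1/2-\delta]$.
\end{theorem}

The threshold $n_0$ does not depend on $\Psi$. In particular, the theorem includes singular and nearly singular $\Psi$, where the posterior of $\Psi$ is not asymptotically normal. The proof is in the appendix.

\section{Summary}

A posterior for the overall mean can have guaranteed frequentist coverage without any assumption on how the precisions of the studies differ. A power prior that does not depend on the design achieves this and is asymptotically efficient. The reference prior and the Jeffreys prior do not achieve it. For comparable studies, the constant prior gives the guarantee in the multivariate model from some sample size on.

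The results have limitations. They assume normality, and the constants depend on the range of levels. The values of $\gamma_0$ and $n_0$ that could be extracted from the proofs would be far too large for practical use, and for small $n$ the proof of Corollary \ref{cor1} uses very wide intervals. The smallest valid exponent is not determined here. We also leave open whether the condition on the design in Theorem \ref{th4} can be removed for $p\ge2$ by using a power of $\det\Psi$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem1}:]
In the flat case, $|\bar G-\gamma|\lesssim1$ on $\cI$, and $|\dot{\bar G}|\lesssim\rho^3$ outside $\cI$ by \eqref{der} and \eqref{flat}. In the sharp case, $|\bar G-\gamma|\lesssim1+J_*|h|e^{3|h|}$. In both cases
\begin{equation}\label{Gbar}
|\bar G-\gamma|\lesssim\sqrt{1+J_*}\,\rho^3 ,
\end{equation}
and the first bound follows from \eqref{rho}.

Put $V=\sqrt s\,\dot X$. This is a linear function of $\zeta$ with variance $\sum a_i^3c_i\le\bar J$. Define
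\[
\Xi_1^2=(1+J_*)^{-1/2}\int V^2\rho^{-3}\,dt .
\]
In both cases $\int\bar J\rho^{-3}dt\lesssim\sqrt{1+J_*}$, by \eqref{der} and \eqref{flat}. Minkowski's inequality shows that $\Xi_1$ has bounded moments. By the Cauchy--Schwarz inequality and \eqref{rho},
\[
\frac{(X-X_*)^2}W\le\lambda\Big|1-\frac s{s_*}\Big|\,\Big|\int_{t_*}^tV^2\Big|\lesssim\lambda\rho^5\Xi_1^2 .
\]
Now $\Tp$ is the component of $(X-X_*)/\sqrt W$ orthogonal to $Z$. Hence
\[
\Var\Tp\lesssim\lambda\rho^5,\qquad|\Tp|\lesssim\sqrt\lambda\,\rho^{5/2}(\Xi_1+|Z|).
\]
It follows that $1-\beta^2=2\gamma\lambda+2\lambda(\bar G-\gamma)+\Var\Tp=O(F)$. Also $\beta^2\le\Var T\le\max_ic_i\le\rho$, so the last two terms of \eqref{R} are bounded as required.

For the first term of \eqref{R}, note that $c_i-c_{i*}=(1-s/s_*)c_ia_{i*}$. Put $d_i=a_{i*}e_i$. Since $e_i^2$ is proportional to $a_{i*}c_{i*}$,
\[
\|d\|^2\le\min\Big\{1,\frac{\lambda_*\bar J_*}{1-2\lambda_*\bar G_*}\Big\}\lesssim\gamma(1+J_*)\lambda_* .
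\]
Here the second entry of the minimum is used if $4\lambda_*\bar G_*\le1$, and the first otherwise. Order the studies by $U_i$ and put $\Xi_2=\max_k|\sum_{i\le k}d_i\zeta_i|/\|d\|$. Its moments are bounded by Doob's inequality. For each $t$ the sequence $c_i$ is monotone in $i$ and lies in $(0,\rho]$. Summation by parts and \eqref{rho} give
\[
\Big|\sum_i(c_i-c_{i*})e_i\zeta_i\Big|\le2\rho\,|1-s/s_*|\,\|d\|\,\Xi_2\lesssim F\Xi_2 .
\]
Take $\Xi=1+|Z|+\Xi_1+\Xi_2$, which is one plus a seminorm of $\zeta$. Finally, $R$ is linear in $\zeta$, so $|\partial R|=|\E(RZ)|\lesssim F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}:]
Let $\E'$ stand for either $\E$ or $\E_z$. Under $\E_z$, the vector $\zeta$ has the law of $\zeta+(z-Z)(e_i)$. Under both laws, therefore, every $L^k$ norm of $\sum_jb_j(\xi_j^2-1)$ is $O(\|b\|)$.

\emph{Step 1: likelihood ratios.} Fix $\tau$ and put $b_j=\tilde c_j(t)-\tilde c_j(\tau)$. Suppose that $t\le\tau$ or $e^\tau\ge\psi$, so that $b_j>-1$. Gaussian integration, followed by differentiation in $t$, gives
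\begin{equation}\label{tilt}
\E e^{\ell(t)-\ell(\tau)}=e^{\E\ell(t)-\E\ell(\tau)}\prod_j\frac{e^{b_j/2}}{\sqrt{1+b_j}}
=\exp\int_\tau^t\{\gamma+1-G(u,\tau)\}\,du ,
\end{equation}
where
\[
G(t,\tau)=\frac12\sum_j\frac{\tilde a_j(t)(1-\tilde c_j(\tau))}{1+b_j}.
\]
If $e^\tau\ge\psi$, then $G(t,\tau)$ is nondecreasing in $t$ and equals $G(\tau)$ at $t=\tau$. If $e^\tau<\psi$ and $t\le\tau$, then $G(t,\tau)\le0$.

Weighting the law of $\zeta$ by $e^{\ell(t)-\ell(\tau)}$ produces a centred normal law whose covariance matrix has eigenvalues $1$ and $1/(1+b_j)$. Comparing the densities of $Z$ at $z$ under the two laws gives
\begin{equation}\label{tiltz}
\E_ze^{\ell(t)-\ell(\tau)}\lesssim\max(1,\psi/s)^{1/2}\,\E e^{\ell(t)-\ell(\tau)} .
\end{equation}
For $t\le\tau$ that covariance matrix is at most the identity. Since $\Xi^6$ is convex, Jensen's inequality gives
\begin{equation}\label{tiltXi}
\E\big(\Xi^6e^{\ell(t)-\ell(\tau)}\big)\lesssim\E e^{\ell(t)-\ell(\tau)},\qquad t\le\tau .
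\end{equation}

\emph{Step 2: tails.} If $\tau\ge t_*$, let $M_v$ be the posterior mass of $(\tau+v,\infty)$. If $G(\tau)\le\gamma+1-K$ and $\psi\le\frac32e^\tau$, let $M_v$ be the posterior mass of $(-\infty,\tau-v)$. On these half-lines, with $v\ge0$, the expression \eqref{tilt} is at most $e^{-K|t-\tau|}$. We have $M_v=q(\tau)\int e^{\ell(t)-\ell(\tau)}dt$, the integral being over the half-line, and $M_v\le M_v^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{tiltz},
\begin{equation}\label{tail}
\E'M_v\lesssim\{\E'q(\tau)\}^{1/2}e^{-99v}.
\end{equation}

On $|h|\le1/3$ we have $\theta\ge-1/2$, and the coefficient vectors of $S$ and $\dot S$ have norm $O(\sqrt{J_*})$. Hence
\[
Y=1+(1+J_*)^{-1/2}\sup_{|h|\le1/3}|S|
\]
has bounded moments under $\E'$. On this interval $|\dot\ell|\lesssim(1+J_*)Y$. As $q$ is a probability density, it follows that
\begin{equation}\label{qmax}
q(t)\lesssim(1+J_*)Y,\qquad|h|\le1/3 .
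\end{equation}

\emph{Step 3: the sharp case.} Put $u=\sqrt{J_*}\,h$. By \eqref{key} and \eqref{der}, there are constants $c,C>0$ such that
\[
-Cu^2-CY|u|\le\ell-\ell_*\le-cu^2+CY|u|,\qquad|h|\le1/3 .
\]
The lower bound gives $\int e^{\ell-\ell_*}du\gtrsim1/Y$. Splitting at $|u|=2CY/c$, we obtain $\int_{|h|\le1/3}\rho^{78}q\,dt\lesssim Y^{78}$.

At $\tau=t_*\pm1/3$, the same bounds show that $q(\tau)$ is exponentially small in $J_*$ unless $Y\gtrsim\sqrt{J_*}$. On the latter event we use \eqref{qmax}. This gives $\E'q(\tau)\lesssim J_*^{-100}$. Moreover, by \eqref{der},
\[
G(t_*-1/3)\le G_*-J_*/24\le\gamma+1-K .
\]
Thus \eqref{tail} applies on both sides, and $\E'\av{\rho^{78}}\lesssim1$. Since $\lambda_*/\rho\le\lambda\le\lambda_*\rho$, part (i) follows from the Cauchy--Schwarz inequality and part (ii) from Jensen's inequality.

For (iii), integration by parts gives $\av{\lambda\dot\ell}=-\av{\dot\lambda}$, because $\lambda q\to0$ as $t\to\pm\infty$. By \eqref{key},
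\[
\av{\lambda(\bar G-\gamma)}=\av{\lambda S}+O(\av{\lambda\rho}).
\]
The derivative of $\lambda S$ has $L^2$ norm $O(\lambda_*\sqrt{J_*}e^{5|h|/2})$. Hence $|\lambda S-\lambda_*S_*|\le\lambda_*\rho^3Y_1$, where
\[
Y_1=\lambda_*^{-1}\int\Big|\frac{d}{dt}(\lambda S)\Big|\rho^{-3}dt,\qquad\E Y_1^2\lesssim1 .
\]
As $\E S_*=0$, part (iii) follows.

\emph{Step 4: the flat case.} We first show that
\begin{equation}\label{left}
\E e^{\ell(t)-\ell(\tau)}\lesssim\frac{A(\max(t,t_1))}{A(\tau)}\,\rho(t)^{-K},\qquad t\le\tau,\ \tau\in\cI .
\end{equation}
Let $t\in\cI$. For $u\ge t$ we have $\tilde c_j(t)-\tilde c_j(u)\le1-\tilde c_j(u)\le\tilde a_j(u)$. Therefore
\begin{equation}\label{bnorm}
\|b\|^2=2\sum_j\int_t^\tau\{\tilde c_j(t)-\tilde c_j(u)\}\,\tilde a_j(u)\tilde c_j(u)\,du\le2\int_\cI J\lesssim1 .
\end{equation}
The product in \eqref{tilt} is at most $e^{\|b\|^2/4}$, which proves \eqref{left} for $t\in\cI$.

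For $t<t_1$ it now suffices, by \eqref{tilt} and monotonicity, to show that $G(t_1,\tau)\le\gamma+1-K$. Write $a,c,\theta$ for $\tilde a_j,\tilde c_j,\theta$ at $t_1$, write $a',c'$ for $\tilde a_j,\tilde c_j$ at $\tau$, and put $b=c-c'$. The $j$th term of $2\{G(t_1,\tau)-G(t_1)\}$ is $abc/(1+b)\le abc$. We have $a'-a=b(1-a)/c$ and $1-c'\ge\theta a$. By \eqref{flat}, $\theta(1-a)=c-(1-\theta)\ge(c-\frac12)_+$. Hence the $j$th term of $2\{G(\tau)-G(t_1)\}$ is
\[
ab+(a'-a)(1-c')\ge ab\Big\{1+\frac{(c-\frac12)_+}c\Big\}\ge\frac32\,abc ,
\]
since $0<c\le1$. So $G(t_1,\tau)\le G(t_1)+\frac23\cdot6K=\gamma+1-K$, and \eqref{left} is proved.

On $\cI$ the functions $\log A$ and $\log\lambda$ have bounded derivatives, and $|\cI|\gtrsim1$. Hence $A\lesssim1$ and $\lambda(t_1)A(t_1)\lesssim\lambda_0$. Let $t_m$ be the median of $A$. For $t\ge t_m$ we have $\lambda\le2\lambda_0$, and \eqref{tail} and \eqref{qmax} at $\tau=t_*$ give
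\[
\E\int_{t_m}^\infty\rho^{78}q\,dt\lesssim1 .
\]
For $t<t_m$, the Cauchy--Schwarz inequality gives
\[
q(t)\le\frac{e^{\ell(t)}}{\int_{t_m}^{t_*}e^{\ell(\tau)}d\tau}\le4\int_{t_m}^{t_*}A(\tau)^2e^{\ell(t)-\ell(\tau)}d\tau .
\]
By \eqref{tiltXi} and \eqref{left}, $\E(\Xi^6q(t))\lesssim A(\max(t,t_1))\rho^{-K}$. Integrating over $t<t_m$ and adding the contribution of $t\ge t_m$ proves $\E\av{\rho^{78}}\lesssim1$ and part (i). Part (iii) follows from (i) and \eqref{Gbar}.

For (ii), put $B=A_*\int e^{\ell-\ell_*}dt$. By \eqref{tilt}, \eqref{tiltz} and \eqref{left}, $\E_zB\lesssim1$. On $\cI$ we have $A_*e^{\ell-\ell_*}=Ae^{N}$, where $N=-\frac12\sum_j(\tilde c_j-\tilde c_{j*})(\xi_j^2-1)$. By \eqref{bnorm}, $\E_z|N|\lesssim1$. Jensen's inequality gives
\[
\E_z\log\frac{\av\lambda}{\lambda_0}\ge\int_\cI\frac{\lambda A}{\lambda_0}\,\E_zN\,dt-\log\E_zB\ge-C ,
\]
and a further application of it proves (ii).
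\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}:]
Condition on the component of $\zeta$ orthogonal to $(e_i)$, so that $D$ is a function of $Z$. Then
\[
D(z)-\E D(Z)=\int_{-\infty}^zD'\Phi-\int_z^\infty D'(1-\Phi).
\]
Both kernels are $O(\phi)$ on their ranges, which proves \eqref{transfer}.

Let $v=\E(D^2+D'^2+D''^2)$. On $[z-1,z+1]$ we have $|D|+|D'|\lesssim\sqrt v$. Thus \eqref{perturb} is trivial unless $v$ is small, and then $\PP\{\Phi(-Z)+D(z)\le\alpha\}=\alpha-D(z)$. This event and the event in \eqref{perturb} can differ only if $\alpha-\Phi(-Z)$ lies between $D(z)$ and $D(Z)$. If $|Z-z|>1$, this forces $|D(Z)|\gtrsim1$, which has probability $O(v)$. If $|Z-z|\le1$, it forces $|Z-z|\lesssim\sqrt v$, and hence $|D(Z)-D(z)|\lesssim v$. The uniform variable $\Phi(-Z)$ then lies within $O(v)$ of $\alpha-D(z)$, which again has probability $O(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}:]
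Take $\gamma_n=\gamma_0$ for $n\ge3\gamma_0$. For each of the remaining $n$, take $\gamma_n=(n-3)/2-\epsilon$. It suffices to show that $H\to1/2$ in probability as $\epsilon\downarrow0$, uniformly in the design and in $\psi$. Here
\[
\dot\ell=-\epsilon+\frac12\sum_j(1-\tilde a_j+\tilde a_j\tilde c_j\xi_j^2)\ge-\epsilon ,
\]
so $q\le\epsilon$. Let $\tilde U_1$ be the largest of the $\tilde U_j$, and put $\bar s=\max(\psi,\tilde U_1)$. For $s\le\bar s$, either $1-\tilde a_1\ge1/2$ or $\tilde c_1\ge1$. Thus $\dot\ell\ge\min(1,\xi_1^2)/4-\epsilon$ there. For each fixed $L$, the posterior mass of $\{s\le L\bar s\}$ therefore tends to zero in probability, uniformly.

Considering a difference of two observations shows that $\tilde U_1\ge\max_iU_i/2$. For $s>L\bar s$ we then have $c_i\le3/L$, so $|T|\le\sqrt{3/L}\,\|\zeta\|$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}:]
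Put $\omega=(\gamma/n_{\rm eff})^{1/2}$, which we may assume to be at most one. Put $r=W/W_\psi$ and $Z_\psi=\sqrt{W_\psi}(\hat\mu_\psi-\mu)$. By the Cauchy--Schwarz inequality, $(1-r)^2\le\|1-c\|^2/n_{\rm eff}$, and $\|1-c\|^2=2\theta\bar G\lesssim\gamma\rho^4$. In the flat case the last bound follows from \eqref{Gbar}. In the sharp case it follows from $\|1-c_*\|^2\lesssim\gamma$ and $\|\dot c\|^2\lesssim J_*e^{3|h|}$. Hence $|1-r|\lesssim\omega\rho^2$.

Since $\E(TZ_\psi)=\sqrt r$, we have $2\lambda\bar G=1-\Var T\le1-r$. Applying this where $\rho=1$ gives $\gamma\lambda_*\le\gamma\lambda_0\lesssim\omega$. Also $\E(T_*-Z_\psi)^2\le2-2\sqrt{r_*}\lesssim\omega$. Lemma \ref{lem1} gives $|T-T_*|\lesssim(F+F_*)\Xi$, so \eqref{Fmom} yields $\E\av{(T-Z_\psi)^2}\lesssim\omega$. Finally,
\[
\Pi(\hat\mu_\psi+yW_\psi^{-1/2})=\av{\Phi(\sqrt r(Z_\psi+y)-T)} .
\]
Uniformly in $y$, this differs from $\Phi(y)$ by $O(\av{|T-Z_\psi|+|1-r|(1+|Z_\psi|)})$. The expectation of this bound is $O(\sqrt\omega)$.
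\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}:]
The notation of this proof is local, and constants depend on $p,\kappa,\delta$. Put $\epsilon=n^{-1/2}$. We write $O_*(x)$ for a random quantity whose $L^k$ norm is $O(x)$ for every $k$. The symbol $\Xi\ge1$ denotes $O_*(1)$ variables.

By linear equivariance we may assume $\Psi+U_1=I$. Put $y_i=x_i-\mu$, $\Sigma_i=\Psi+U_i$, $W_i=\Sigma_i^{-1}$ and $V=(\sum W_i)^{-1}$. Scale $l$ so that $l^\top Vl=1$, and put $v=Vl$ and $u_i=W_iv$. These vectors have length of order $\epsilon$. Write the argument of the prior as $\Psi+\Theta$. Then $\Theta$ ranges over the convex set $\mathcal C=\{\Theta\ge-\Psi\}$, which contains the positive semidefinite cone. On $\mathcal C$,
\begin{equation}\label{comp}
\kappa^{-1}(I+\Theta)\le\Sigma_i+\Theta\le\kappa(I+\Theta).
\end{equation}
Let $\ell(\Theta)$ be the restricted log-likelihood, normalized by $\ell(0)=0$. Define
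\[
S(\Theta)=\tfrac12\sum_i\tr\{W_i\Theta W_i(y_iy_i^\top-\Sigma_i)\},\qquad
[\Theta,\Theta']=\tfrac12\sum_i\tr(W_i\Theta W_i\Theta'),
\]
so that $\E\{S(\Theta)S(\Theta')\}=[\Theta,\Theta']$.

\emph{Step 1: localization.} Let $\mathcal K=\{\Theta\in\mathcal C:L^{-1}I\le I+\Theta\le LI\}$ for a large constant $L$. Split $\ell$ into the expected log-likelihood with $\mu$ known, its centred part, and the correction for integrating out $\mu$. Apply Sobolev's inequality on a fixed small neighbourhood of $\mathcal K$. It shows that the derivatives of the last two parts, of any fixed positive order, have suprema $O_*(\sqrt n)$ and $O_*(1)$ on $\mathcal K$. Hence, on $\mathcal K$,
\begin{gather}
-Cn\|\Theta\|^2-\sqrt n\,\Xi\|\Theta\|\le\ell(\Theta)\le-cn\|\Theta\|^2+\sqrt n\,\Xi\|\Theta\|,\label{quad}\\
\ell(\Theta)=S(\Theta)-\tfrac12[\Theta,\Theta]+O\big(\epsilon\,\Xi\,(1+\sqrt n\|\Theta\|)^3\big).\label{lan}
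\end{gather}
Integration over the positive semidefinite cone gives $\int e^\ell\gtrsim(\epsilon/\Xi)^{p(p+1)/2}$.

With probability $1-O(n^{-k})$ for every $k$, the sample covariance matrix is at least $cI$ and $\sum y_i^\top W_iy_i\le Cn$. By \eqref{comp} we then have
\[
\ell(\Theta)\le-\tfrac{n-1}2\{\log\det(I+\Theta)+c\tr(I+\Theta)^{-1}-C\}.
\]
For large $L$, the expression in braces is at least $1+\frac12\log_+\|I+\Theta\|$ outside $\mathcal K$. The integral of $e^\ell$ over that region is thus exponentially small. Together with \eqref{quad}, this shows that the posterior mass outside any fixed ball about zero is $O_*(\epsilon^k)$ for every $k$.

From now on $\av\cdot$, $\var$ and $\cov$ refer to the posterior conditioned on $\|\Theta\|\le1/(2\kappa)$. By \eqref{quad}, $\av{\|\Theta\|^k}=O_*(\epsilon^k)$. The same moment bounds hold for the truncated normal law $\nu$ on $\mathcal C$ with density proportional to $\exp\{S(\Theta)-[\Theta,\Theta]/2\}$. They also hold for every law obtained by interpolating linearly between the two log-densities on the ball. Differentiating along this interpolation and using \eqref{lan} gives
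\begin{equation}\label{nu}
\av P=\nu(P)+O_*(\epsilon^{k+1})
\end{equation}
for homogeneous polynomials $P$ of degree $k$ with $O_*(1)$ coefficients. Let $\bar\Theta$ be the mean of $\nu$.

\emph{Step 2: expansion of the error probability.} The variable $Z=\sum u_i^\top y_i$ is standard normal and independent of the differences $x_i-x_j$. Given $\Theta$, the posterior of $l^\top\mu$, centred at its true value, is $\mathcal N(Z+m,1+a)$. Both $m(\Theta)$ and $\ell(\Theta)$ depend on the data only through the differences, and $a(\Theta)$ is nonrandom. Put
\[
g=\sum_iW_i\Theta u_i,\qquad a_1=v^\top g,\qquad Q_0=\sum_iu_i^\top\Theta W_i\Theta u_i,\qquad Q=Q_0-g^\top Vg .
\]
Expanding the matrix inverses gives
\[
a=a_1-Q+O(\|\Theta\|^3),\qquad m=m_1+O(\Xi\|\Theta\|^2),\qquad m_1=\sum_i(Vg-\Theta u_i)^\top W_iy_i .
\]
For fixed $\Theta$ we have $\Var m_1=Q$.

The event $H\le\alpha$ is $\{Z\ge z+d\}$, where $d$ is a function of the differences with
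\[
\av{\Phi(-(z+d+m)/\sqrt{1+a})}=\alpha+O_*(\epsilon^3).
\]
Off an event of probability $O(\epsilon^k)$ for every $k$, we have $d=O_*(\epsilon)$. Put $B=m-za/2$ and use
\[
\frac{z+d+m}{\sqrt{1+a}}=z+d+B-\frac{(d+m)a}2+\frac{3za^2}8+\cdots,\qquad
\Phi(-z-x)=\alpha-\phi(z)\Big(x-\frac{zx^2}2\Big)+\cdots,
\]
where the dots are terms of third order. We get first $d=-\av B+O_*(\epsilon^2)$ and then
\[
\frac{\alpha-\Phi(-z-d)}{\phi(z)}=-\av B+\frac{\cov(m,a)}2+\frac{z\av a^2}4-\frac{3z\av{a^2}}8+\frac z2\big(\var B-\av B^2\big)+O_*(\epsilon^3).
\]
The terms that are odd in $m$ have expectation zero, by the symmetry $y\mapsto-y$. The law $\nu$ is unchanged when the sign of any single $y_i$ is reversed. Averaging over all such reversals replaces $m_1(\Theta)^2$ by
\[
\sum_i\{(Vg-\Theta u_i)^\top W_iy_i\}^2=Q(\Theta)+O(\epsilon\,\Xi\|\Theta\|^2).
\]
With \eqref{nu}, this gives $\E\av{m^2}=\E\av Q+O(\epsilon^3)$ and $\E\av m^2=\E Q(\bar\Theta)+O(\epsilon^3)$. Therefore
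\begin{equation}\label{err}
\frac{2(\alpha-\Err(\alpha))}{z\phi(z)}=\E\Big\{\av{a_1}-2Q(\bar\Theta)+\frac{z^2-3}4\var_\nu a_1-\frac{z^2+1}4a_1(\bar\Theta)^2\Big\}+O(\epsilon^3).
\end{equation}

\emph{Step 3: the linear term.} Let $M=2vv^\top$. Then $a_1(\Theta)=[M,\Theta]$, and $\sigma^2=[M,M]$ is of exact order $\epsilon^2$. Since $M\ge0$, every line in direction $M$ that meets $\mathcal C$ does so in a half-line pointing in that direction. Integrate by parts along these lines, using a smooth cutoff inside the ball. The boundary term has a fixed sign, so the directional derivative $\ell_M$ satisfies
\[
\av{\ell_M}=-f+O_*(\epsilon^3)\qquad\text{with }f\ge0 .
\]
With $\mu$ known, this derivative is $\sum_i\hat u_i^\top(y_iy_i^\top-\Sigma_i-\Theta)\hat u_i$, where $\hat u_i=(\Sigma_i+\Theta)^{-1}v$. The correction for $\mu$ contributes $O_*(\epsilon^2)$ at zero and varies by $O(\epsilon^2\Xi\|\Theta\|)$. Put $S_1(\Theta)=\sum_iu_i^\top\Theta W_i(y_iy_i^\top-\Sigma_i)u_i$. Expanding $\hat u_i$ and using \eqref{nu}, we get
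\begin{equation}\label{score}
\av{a_1}=f+\ell_M(0)+2\nu(Q_0)-2S_1(\bar\Theta)+O_*(\epsilon^3).
\end{equation}
Here $\E\ell_M(0)=0$ and $\ell_M(0)=S(M)+O_*(\epsilon^2)$.

Take a basis $(E_k)$ of the symmetric matrices that is orthonormal for $[\cdot,\cdot]$. The coordinates of $\bar\Theta$ are smooth functions of the $S(E_k)$. Their first derivatives are the covariances of the coordinates under $\nu$, and their second derivatives are third central moments. Both are bounded, since $\nu$ is a normal law with identity covariance restricted to a convex set.

The variables $S(E_k)$ and $S_1(E_k)$ are sums over $i$ of independent centred terms of sizes $O_*(\epsilon)$ and $O_*(\epsilon^3)$. In the $i$th term of $S_1(\bar\Theta)$, expand $\bar\Theta$ to first order in the contribution of $y_i$. The total error is $O(n\epsilon^5)$. Since $\E\{S_1(\Theta)S(\Theta')\}=\sum_iu_i^\top\Theta W_i\Theta'u_i$, we obtain
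\[
\E S_1(\bar\Theta)=\E\{\nu(Q_0)-Q_0(\bar\Theta)\}+O(\epsilon^3).
\]
Thus $\E\av{a_1}=\E f+2\E Q_0(\bar\Theta)+O(\epsilon^3)$. Moreover, $Q_0-Q=g^\top Vg\ge(l^\top Vg)^2=a_1^2$. So \eqref{err} gives
\begin{equation}\label{err2}
\frac{2(\alpha-\Err(\alpha))}{z\phi(z)}\ge\E f+\frac{z^2-3}4\,\E\var_\nu a_1+\frac{7-z^2}4\,\E a_1(\bar\Theta)^2-C\epsilon^3 .
\end{equation}

\emph{Step 4: the boundary.} Put $w=(a_1-S(M))/\sigma$. Under $\nu$, given the coordinates orthogonal to $M$, the variable $w$ is standard normal truncated to a half-line $[b,\infty)$. Its conditional mean is $h=\phi(b)/\Phi(-b)\ge0$. Its conditional second moment is $1+bh$, and $|b|h\lesssim\sqrt h+h^2$.

Put $\eta=\E\nu(h)$. All moments of $w$, and hence of $h$, are bounded under $\E\nu$. Therefore $\eta\lesssim1$ and $\E\nu(\sqrt h+h^2)\lesssim\sqrt\eta$. Since $\E S(M)^2=\sigma^2$, both $\E\var_\nu a_1$ and $\E a_1(\bar\Theta)^2$ equal $\sigma^2(1+O(\eta^{1/4}))$. Their coefficients in \eqref{err2} add up to one. By \eqref{nu} and \eqref{score}, $\E f=\sigma\eta+O(\epsilon^2)$. The right-hand side of \eqref{err2} is therefore at least
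\[
\max(0,\sigma\eta-C\epsilon^2)+\sigma^2(1-C\eta^{1/4})-C\epsilon^3 .
\]
If $C\eta^{1/4}\le1/2$, this is at least $\sigma^2/2-C\epsilon^3$. Otherwise the first term is of order $\epsilon$ and dominates the others. In both cases the expression exceeds a positive multiple of $1/n$ for $n\ge n_0$.
\end{proof}

{\footnotesize
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bodnar, O. and Bodnar, T. (2021). Objective Bayesian meta-analysis based on generalized multivariate random effects model. arXiv:2104.02105.
\item Bodnar, O., Link, A., Arendack\'a, B., Possolo, A. and Elster, C. (2017). Bayesian estimation in random effects meta-analysis using a non-informative prior. \emph{Stat. Med.} 36, 378--399.
\item Chung, Y., Rabe-Hesketh, S., Dorie, V., Gelman, A. and Liu, J. (2013). A nondegenerate penalized likelihood estimator for variance parameters in multilevel models. \emph{Psychometrika} 78, 685--709.
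\item Datta, G. S. and Mukerjee, R. (2004). \emph{Probability Matching Priors: Higher Order Asymptotics}. Springer.
\item DerSimonian, R. and Laird, N. (1986). Meta-analysis in clinical trials. \emph{Control. Clin. Trials} 7, 177--188.
\item Duanmu, H., Roy, D. M. and Smith, A. (2020). Existence of matching priors on compact spaces. arXiv:2011.03655.
\item Follmann, D. A. and Proschan, M. A. (1999). Valid inference in random effects meta-analysis. \emph{Biometrics} 55, 732--737.
\item Hartung, J. and Knapp, G. (2001). On tests of the overall treatment effect in meta-analysis with normally distributed responses. \emph{Stat. Med.} 20, 1771--1782.
\item Li, H. and Lahiri, P. (2010). An adjusted maximum likelihood method for solving small area estimation problems. \emph{J. Multivariate Anal.} 101, 882--892.
\item Mathur, M. B. (2025). Meta-analysis with Jeffreys priors: Empirical frequentist properties. \emph{Res. Synth. Methods}.
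\item Michael, H. (2026). Bartlett adjustment for Gaussian random effects meta-analysis. arXiv:2606.14837.
\item Michael, H., Thornton, S., Xie, M. and Tian, L. (2019). Exact inference on the random-effects model for meta-analyses with few studies. \emph{Biometrics} 75, 485--493.
\item Morris, C. and Tang, R. (2011). Estimating random effects via adjustment for density maximization. \emph{Statist. Sci.} 26, 271--287.
\item M\"uller, U. K. and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. \emph{J. Amer. Statist. Assoc.} 111, 1233--1241.
\item Noma, H., Nagashima, K. and Furukawa, T. A. (2020). Permutation inference methods for multivariate meta-analysis. \emph{Biometrics} 76, 337--347.
\item Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens--Fisher solution to the two means problem. \emph{Ann. Statist.} 4, 963--971.
\item R\"over, C., Knapp, G. and Friede, T. (2015). Hartung--Knapp--Sidik--Jonkman approach and its modification for random-effects meta-analysis with few studies. arXiv:1508.01227.
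\item Rukhin, A. L. (2014). Restricted likelihood representation and decision-theoretic aspects of meta-analysis. \emph{Bernoulli} 20, 1979--1998.
\item Sen, A., Hirose, M. Y. and Lahiri, P. (2025). Reconciliation of Bayes and empirical Bayes interval estimation with application to small area estimation. arXiv:2511.13037.
\item Taraldsen, G. (2026). Validity of the Behrens--Fisher solution. arXiv:2611.06987.
\item Welch, B. L. and Peers, H. W. (1963). On formulae for confidence points based on integrals of weighted likelihoods. \emph{J. Roy. Statist. Soc. B} 25, 318--329.
\end{list}
}
\end{document}
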